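\documentclass[11pt,fleqn]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rstr}{\restriction}
\newcommand{\Cantor}{2^\omega}
\newcommand{\oo}{\omega^\omega}
\newcommand{\wo}{\wp(\omega)}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakz}{\mathfrak{z}}
\newcommand{\frako}{\mathfrak{o}}
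\newcommand{\sR}{\mathfrak{s}(\R)}
\DeclareMathOperator{\Clop}{Clop}

\begin{document}

\title[A zero--one law for convergence of measures]{A zero--one law for convergence of measures in forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper forcing either destroys the Nikodym property of all infinite ground model Boolean algebras or preserves it for all complete ones. The same holds for the Grothendieck property and for the absence of convergent sequences in the Stone space. For $\omega^\omega$-bounding forcings we give a necessary and sufficient condition for preservation: the corresponding classical theorem on measures on the Cantor set must remain true when only ground model open sets are tested. It follows that such a forcing preserves the Nikodym property of all $\sigma$-complete algebras as soon as one non-reflexive Banach space stays Grothendieck. In particular, $\mathfrak{d}\le\mathfrak{gr}<\aleph_\omega$ implies $\mathfrak{nik}\le\mathfrak{gr}$.
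\end{abstract}

\maketitle

\section{Introduction}

Let $\aA$ be a Boolean algebra. We consider three properties of $\aA$:
\begin{itemize}
\item[(S)] the Stone space $St(\aA)$ has no non-trivial convergent sequences;
\item[(N)] \textit{the Nikodym property}: every pointwise bounded sequence of measures on $\aA$ is uniformly bounded;
\item[(G)] \textit{the Grothendieck property}: every weak* null sequence of measures on $\aA$ is weakly null.
\end{itemize}
Both (N) and (G) imply (S), and $\sigma$-complete algebras have all three properties. Schachermayer \cite{Sch82} showed that (N) does not imply (G). Under the Continuum Hypothesis (G) does not imply (N) either, by Talagrand \cite{Tal84}; see \cite{GW24} for a model with larger continuum. A Banach space is \textit{Grothendieck} if weak* null sequences in its dual are weakly null, so (G) says that $C(St(\aA))$ is such a space.

A basic way to get small algebras with these properties is to take a $\sigma$-complete algebra and add many reals to the universe. Brech \cite{Bre06} showed that (G) survives the side-by-side Sacks forcing. Sobota and Zdomskyy \cite{SZ19} proved that (N) and (G) survive every proper forcing which has the Laver property and keeps the ground model reals non-meager. Property (S) survives the random forcing by Dow and Fremlin \cite{DF07}, and, for $\wo$, the Laver forcing by Dow \cite{Dow21}. For a recent application of this method to renormings see \cite{MSZ26}. In the opposite direction, Sobota and Zdomskyy \cite{SZ21} proved that a Cohen, unsplit, or random real destroys (N) and (G) for \textit{every} infinite ground model algebra, and that a dominating real does the same to (N).

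Each of these results gives a sufficient condition, either for preservation or for destruction. Our aim is to find out what decides the matter. We first show that, for any proper forcing, no algebra is more resistant than the complete ones. Throughout, (P) stands for any one of (S), (N), (G).

\begin{theorem}\label{thm:zeroone}
Let $\QQ\in V$ be a proper forcing and $H$ a $\QQ$-generic filter over $V$. If some infinite Boolean algebra from $V$ has \textup{(P)} in $V[H]$, then every complete Boolean algebra from $V$ has \textup{(P)} in $V[H]$. In the case of \textup{(G)} it is enough to assume that the completion of some Banach space from $V$ is non-reflexive and Grothendieck in $V[H]$.
\end{theorem}

So the outcome is a property of the forcing, and we would like to express it in terms of reals. Call a family $\tT$ of Borel subsets of $\Cantor$:
\begin{itemize}
\item an \textit{\textup{(S)}-test} if every injective sequence in $\Cantor$ is \textit{split} by some $T\in\tT$, that is, has infinitely many terms in $T$ and infinitely many outside of $T$;
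\item an \textit{\textup{(N)}-test} if every sequence $(\mu_n)$ of measures on $\Cantor$ with $\sup_n|\mu_n(T)|<\infty$ for all $T\in\tT$ is uniformly bounded;
\item a \textit{\textup{(G)}-test} if every uniformly bounded sequence $(\mu_n)$ of measures on $\Cantor$ with $\mu_n(T)\to0$ for all $T\in\tT$ is weakly null.
\end{itemize}
The family of all open sets is a test of each kind. For (N) and (G) these are the theorems of Dieudonn\'e \cite{Die51} and Grothendieck \cite{Gro53}. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\QQ\in V$ be a proper forcing and $H$ a $\QQ$-generic filter over $V$. In $V[H]$, each of the following conditions implies the next one:
\begin{enumerate}
\item the open subsets of $\Cantor$ coded in $V$ form a \textup{(P)}-test;
\item every $\sigma$-complete Boolean algebra from $V$ has \textup{(P)};
\item some infinite Boolean algebra from $V$ has \textup{(P)};
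\item the Borel subsets of $\Cantor$ coded in $V$ form a \textup{(P)}-test.
\end{enumerate}
If $\QQ$ is $\oo$-bounding, then all four conditions are equivalent.
\end{theorem}

Nothing is assumed about cardinal arithmetic or about the sizes of the algebras. A sequence of measures on $\Cantor$ is coded by a real. Thus, if a proper $\oo$-bounding forcing takes (P) away from one $\sigma$-complete algebra, then a single new real is responsible, and this real takes (P) away from every infinite algebra.

The two measure-theoretic tests can be compared, and this gives an implication which consistently fails for individual algebras.

\begin{theorem}\label{thm:GN}
Let $\QQ\in V$ be a proper $\oo$-bounding forcing and $H$ a $\QQ$-generic filter over $V$. If the completion of some Banach space from $V$ is non-reflexive and Grothendieck in $V[H]$, then every $\sigma$-complete Boolean algebra from $V$ has both \textup{(G)} and \textup{(N)} in $V[H]$.
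\end{theorem}

Let $\nik$ and $\gr$ be the least sizes of infinite algebras with (N) and (G), respectively. Let $\frakz$ be the least weight of an infinite compact space without non-trivial convergent sequences. Write $\frako_{\mathrm P}$ for the least size of a (P)-test consisting of open sets. The number $\frako_{\mathrm S}$ is the splitting number of the reals $\sR$ of Brian and Dow \cite{BD19}, who proved that $\frakz\le\sR$ if $\sR<\aleph_\omega$.

\begin{corollary}\label{cor:cardinals}
Assume $\mathfrak{c}<\aleph_\omega$. Then:
\begin{enumerate}
\item $\gr$ is the least density of a non-reflexive Grothendieck space;
\item $\max(\frakz,\frakd)=\max(\sR,\frakd)$, and $\frakz=\sR$ if $\frakd\le\frakz$;
\item $\max(\nik,\frakd)=\max(\frako_{\mathrm N},\frakd)\le\max(\frako_{\mathrm G},\frakd)=\max(\gr,\frakd)$.
\end{enumerate}
\end{corollary}

Sobota and Zdomskyy ask in \cite[Question 6.5]{SZ21} whether $\nik<\gr$ or $\nik>\gr$ is consistent. Theorem \ref{thm:cardinals} rules out the second inequality whenever $\frakd\le\gr<\aleph_\omega$. We do not settle the case $\gr<\frakd$, and we do not know whether the last sentence of Theorem \ref{thm:main} holds for all proper forcings; see Section \ref{sec:open}.

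Theorem \ref{thm:zeroone} is proved in Section \ref{sec:transfer}. The implications (3)$\Rightarrow$(4), (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1) of Theorem \ref{thm:main} occupy Sections \ref{sec:destroy}, \ref{sec:preserve} and \ref{sec:bounding}. The key step is Lemma \ref{lem:lift}, which transports measures from the Cantor set to an arbitrary ground model algebra.

\section{Notations}

Banach spaces are real. A measure on a Boolean algebra $\aA$ is a bounded finitely additive real function. We identify it with its Radon extension to $St(\aA)$ and write $|\mu|$ for its variation. Ultrafilters are identified with $\{0,1\}$-valued measures. We refer to \cite{Kop89} for Boolean algebras, to \cite{Die84} for Banach spaces, and to \cite{Kec95} for descriptive set theory.

To treat forcing extensions and cardinal characteristics together, we fix a transitive model $M$ of a sufficiently large finite fragment of ZFC. It may be a set or a class. Unless we say ``in $M$'', everything is computed in the ambient universe. Borel sets coded in $M$ are identified with their interpretations and called \textit{$M$-Borel}; the terms \textit{$M$-open} and \textit{$M$-closed} have the analogous meaning. Boolean operations, unions of sequences from $M$, and the coin-tossing measure are absolute for such sets. Every $M$-open set is the union of a sequence in $M$ of pairwise disjoint clopen sets.

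We say that $M$ is:
\begin{itemize}
\item \textit{covering} if, for every $X\in M$, every countable $Y\sub X$ and every map $e\colon X\to[X]^{\le\omega}$, there is a set $D\in M$, countable in $M$, such that $Y\sub D\sub X$ and $e(x)\sub D$ for all $x\in D$;
\item \textit{dominating} if $M\cap\oo$ is a dominating family;
\item \textit{non-meager} if $M\cap\Cantor$ is non-meager.
\end{itemize}
Proper forcing preserves stationary families of countable sets, so $V$ is covering in every proper extension. It is dominating exactly when the extension is $\oo$-bounding. If $M$ is non-meager, then $M\cap Y$ is non-meager for every product $Y$, coded in $M$, of infinitely many countable discrete spaces with at least two points each.

By Grothendieck's weak compactness criterion \cite[Chapter VII, Theorem 14]{Die84}, a uniformly bounded pointwise null sequence $(\mu_n)$ of measures on $\aA$ fails to be weakly null if and only if
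\[\tag{$*$}\inf_k|\mu_{n_k}(a_k)|>0\ \text{ for some antichain }(a_k)\text{ in }\aA\text{ and some }n_0<n_1<\cdots.\]
Hence $\aA$ lacks (P) if and only if it carries a \textit{\textup{(P)}-witness}, by which we mean:
\begin{itemize}
\item for (S), an injective sequence of ultrafilters which converges on every element of $\aA$;
\item for (N), a pointwise bounded sequence of measures which is not uniformly bounded;
\item for (G), a uniformly bounded pointwise null sequence satisfying ($*$).
\end{itemize}

\section{Transferring witnesses}\label{sec:transfer}

\begin{lemma}\label{lem:countable}
Let $M$ be covering and let $(\mu_n)$ be a \textup{(P)}-witness on an algebra $\bB\in M$. There is a subalgebra $\bB_0\in M$ of $\bB$, countable in $M$, such that $(\mu_n\circ h)$ is a \textup{(P)}-witness on $\aA$ for every homomorphism $h\colon\aA\to\bB$ whose range contains $\bB_0$.
\end{lemma}
\begin{proof}
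Countably many elements of $\bB$ suffice to distinguish the ultrafilters, to compute the norms, or to form the antichain in ($*$). Let $\bB_0$ be generated by a countable set from $M$ which contains them. The pointwise conditions pass from $\mu_n$ to $\mu_n\circ h$, and $\|\mu_n\rstr\bB_0\|\le\|\mu_n\circ h\|\le\|\mu_n\|$. Finally, a countable antichain in the range of $h$ is the image of an antichain: choose preimages and make them disjoint.
\end{proof}

\begin{lemma}\label{lem:free}
If an infinite algebra $\aA\in M$ has \textup{(P)}, then in $M$ it contains a copy of the free algebra $\Clop(\Cantor)$.
\end{lemma}
\begin{proof}
Otherwise $\aA$ is superatomic in $M$, so its Stone space is scattered there, and $M$ contains an (S)-witness $(x_n)$; see \cite[Lemma 3.1]{SZ21}. It is also an (S)-witness in the universe. The measures $\delta_{x_{2n}}-\delta_{x_{2n+1}}$ then form a (G)-witness, and multiplying the $n$-th of them by $n$ gives an (N)-witness.
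\end{proof}

The next proposition, applied to $V$ inside $V[H]$, is Theorem \ref{thm:zeroone}.

\begin{proposition}\label{prop:zeroone}
Let $M$ be covering and let $\bB$ be a complete Boolean algebra in $M$.
\begin{enumerate}
\item If some infinite algebra $\aA\in M$ has \textup{(P)}, then $\bB$ has \textup{(P)}.
\item If $E$ is a Banach space in $M$ whose completion $\widehat E$ is non-reflexive and Grothendieck, then $\bB$ has \textup{(G)}.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $(\mu_n)$ is a witness on $\bB$ of the relevant kind, and take $\bB_0$ from Lemma \ref{lem:countable}.

(1) Work in $M$. The copy of $\Clop(\Cantor)$ given by Lemma \ref{lem:free} maps onto $\bB_0$. By Sikorski's extension theorem this map extends to a homomorphism $h\colon\aA\to\bB$. In the universe, $(\mu_n\circ h)$ is a witness on $\aA$, a contradiction.

(2) We first recall why $\widehat E$ contains $\ell_1$ (cf. \cite{GK21}). Its dual is weakly sequentially complete and non-reflexive, so it contains $\ell_1$ by Rosenthal's theorem. In this copy of $\ell_1$ weak* null sequences are weakly null, hence norm null. By the Hagler--Johnson theorem \cite{HJ77}, the existence of such an infinite-dimensional subspace of the dual implies that $\widehat E$ contains $\ell_1$.

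After a small perturbation the basis of this copy lies in $E$, hence in a set $D\in M$ which is countable in $M$. The existence of an $\ell_1$-sequence in $D$ with given rational constants means that a certain tree from $M$ is ill-founded. So $M$ contains such a sequence $(e_k)$.

Work in $M$ again. Let $(f_k)$ list the rational-valued simple functions in the unit ball of $C(St(\bB_0))\sub C(St(\bB))$. Since $\bB$ is complete, $C(St(\bB))$ is an injective Banach space by the Goodner--Nachbin theorem. So there is a bounded operator $T\colon E\to C(St(\bB))$ with $Te_k=f_k$ for all $k$.

In the universe $T$ extends to an operator $\widehat E\to C(St(\bB))$. Its restriction $q$ to the closed span of $(e_k)$ maps onto $C(St(\bB_0))$, so $q^*$ is an isomorphic embedding. The sequence $(T^*\mu_n)$ is weak* null, hence weakly null. Therefore $(q^*(\mu_n\rstr\bB_0))$ is weakly null, and so is $(\mu_n\rstr\bB_0)$. This contradicts the choice of $\bB_0$.
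\end{proof}

\section{Destroying the properties}\label{sec:destroy}

For a Borel probability measure $\lambda$ on $\Cantor$, let $\mathbb{M}_\lambda$ be its measure algebra. It is complete and c.c.c. The recursion in the next proof is the one behind Sikorski's theorem and the von Neumann--Stone construction of liftings \cite{vNS35}. The point is that it yields only sets coded in $M$, although $\lambda$ need not be in $M$ and the recursion may be arbitrarily long.

\begin{lemma}\label{lem:lift}
Let $M$ be covering, let $\aA\in M$ contain $\Clop(\Cantor)$ as a subalgebra, and let $\lambda$ be a Borel probability measure on $\Cantor$. There is a homomorphism $h\colon\aA\to\mathbb{M}_\lambda$ which sends each clopen set to its class, and all of whose values are classes of $M$-Borel sets.
\end{lemma}
\begin{proof}
Fix in $M$ an enumeration $\aA=\{a_\gamma\colon\gamma<\kappa\}$. For $D\sub\kappa$ let $\aA_D$ be the subalgebra generated by $\Clop(\Cantor)$ and $\{a_\gamma\colon\gamma\in D\}$. In particular, $\aA_\gamma$ is defined for ordinals $\gamma\le\kappa$.

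Define $h$ on $\aA_0$ as required and extend it recursively by
\[h(a_\gamma)=\bigvee\{h(a)\colon a\in\aA_\gamma,\ a\le a_\gamma\}.\]
This element lies above $h(a)$ and below $h(b)$ whenever $a\le a_\gamma\le b$ and $a,b\in\aA_\gamma$. By Sikorski's criterion the formula therefore extends $h$ to a homomorphism on $\aA_{\gamma+1}$. At limit steps we take unions. Since $\mathbb{M}_\lambda$ is c.c.c., for each $\gamma$ there is a countable set $e(\gamma)\sub\gamma$ such that the supremum does not change when $\aA_\gamma$ is replaced with $\aA_{e(\gamma)}$.

Fix $\gamma_0<\kappa$. Choose $D\in M$, countable in $M$, which contains $\gamma_0$ and is closed under $e$. In $M$, run the same recursion along $D$, with values in the $\sigma$-algebra of Borel sets. That is, let $g$ be the identity on $\Clop(\Cantor)$ and put
\[g(a_\gamma)=\bigcup\{g(a)\colon a\in\aA_{D\cap\gamma},\ a\le a_\gamma\}\qquad(\gamma\in D).\]
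These unions are countable in $M$, so $g$ is a homomorphism from $\aA_D$ into the $M$-Borel sets.

We check by induction on $\gamma\in D$ that $h(a_\gamma)$ is the class of $g(a_\gamma)$. By the inductive hypothesis $h(a)$ is the class of $g(a)$ for every $a\in\aA_{D\cap\gamma}$. Hence the class of $g(a_\gamma)$ is
\[\bigvee\{h(a)\colon a\in\aA_{D\cap\gamma},\ a\le a_\gamma\}.\]
As $e(\gamma)\sub D\cap\gamma\sub\gamma$, this supremum equals $h(a_\gamma)$. In particular $h(a_{\gamma_0})$ is the class of an $M$-Borel set.
\end{proof}

\begin{proposition}\label{prop:destroy}
Let $M$ be covering. If some infinite algebra $\aA\in M$ has \textup{(P)}, then the $M$-Borel sets form a \textup{(P)}-test.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:free} we may assume that $\Clop(\Cantor)\sub\aA$. Suppose that a sequence $(\mu_n)$ shows that the $M$-Borel sets are not a (P)-test; for (S) it consists of point measures. Choose a probability measure $\lambda$ with $\mu_n\ll\lambda$ for all $n$, and take $h$ from Lemma \ref{lem:lift}. Then $\mu_n\circ h$ is a measure on $\aA$ of norm $\|\mu_n\|$ which agrees with $\mu_n$ on clopen sets. For (S) it is an ultrafilter.

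All values of $h$ are $M$-Borel. So the sequence $(\mu_n\circ h)$ is pointwise convergent, pointwise bounded, or pointwise null, according to the case. Its injectivity, its unboundedness, or condition ($*$) is already visible on $\Clop(\Cantor)$. Thus it is a (P)-witness on $\aA$, a contradiction.
\end{proof}

\section{Preserving the properties}\label{sec:preserve}

We begin with four auxiliary facts. The first one shows that Baire category arguments are available inside $M$. Like the proof of the theorem on random reals in \cite[Section 4.1]{SZ21}, it uses measures with generically chosen signs.

\begin{lemma}\label{lem:nonmeager}
If the $M$-Borel sets form an \textup{(N)}-test or a \textup{(G)}-test, then $M$ is non-meager.
\end{lemma}
\begin{proof}
Suppose that $M\cap\Cantor$ is meager. By Bartoszy\'nski's characterization (see \cite[Section 2.4]{BJ95} or the proof of \cite[Theorem 5.9]{Bla10}), there is $x\in\oo$ which agrees with each element of $M\cap\oo$ only finitely often. Split $\omega$ into consecutive intervals $J_n$ of length $(n+1)^2$. Fix in $M$ bijections $\beta_n\colon\omega^{J_n}\to\omega$, and put $e(n)=\beta_n(x\rstr J_n)$.

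If $S\in M$ is a sequence of subsets of $\omega$ with $|S(n)|\le(n+1)^2$, then $e(n)\notin S(n)$ for almost all $n$. Indeed, in $M$ write $S(n)\sub\{\beta_n(s_j)\colon j\in J_n\}$ and let $f(j)=s_j(j)$. Whenever $e(n)\in S(n)$, the functions $x$ and $f$ agree somewhere on $J_n$.

Let $\lambda_n$ be the normalized coin-tossing measure on the set of sequences extending $0^n1$. Put $r_{n,j}(\xi)=(-1)^{\xi(n+1+j)}$ and $\mu_n=r_{n,e(n)}\lambda_n$. For an $M$-Borel set $T$, the sequence
\[S(n)=\Big\{j\colon\Big|\int_Tr_{n,j}\,d\lambda_n\Big|>\frac1{n+1}\Big\}\]
belongs to $M$, and $|S(n)|\le(n+1)^2$ by Bessel's inequality. So $|\mu_n(T)|\le1/(n+1)$ for almost all $n$. The measures $\mu_n$ have norm $1$ and live on disjoint clopen sets, so they satisfy ($*$). Thus $(\mu_n)$ refutes the (G)-test, and $((n+1)\mu_n)$ refutes the (N)-test.
\end{proof}

The second fact is the usual category argument behind the Vitali--Hahn--Saks theorem.

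\begin{lemma}\label{lem:baire}
Let $Y=\prod_kY_k$ be a product of countable discrete spaces, each with a distinguished point $0$. For $n\in\omega$ let $\varphi_n(y)=\sum_k\varphi_{n,k}(y_k)$, where $\varphi_{n,k}(0)=0$ and $\sum_k\sup|\varphi_{n,k}|<\infty$. Put
\[t_K=\sup\{|\varphi_n(y)|\colon n\in\omega,\ y_k=0\text{ for all }k<K\}.\]
\begin{enumerate}
\item If $\sup_n|\varphi_n(y)|<\infty$ for a non-meager set of $y$, then $t_K<\infty$ for some $K$.
\item If $\varphi_n(y)\to0$ for a non-meager set of $y$, then $t_K\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\varphi_n$ is continuous. In case (1), one of the closed sets $\{y\colon\forall n\ |\varphi_n(y)|\le m\}$ contains a basic open set $\{y\colon y\rstr K=s\}$. If $y$ vanishes below $K$, then $\varphi_n(y)$ is the difference of two values of $\varphi_n$ on this basic set. Hence $t_K\le2m$.

In case (2), fix $\eps>0$ and argue in the same way with the sets $\{y\colon\forall n\ge m\ |\varphi_n(y)|\le\eps\}$. This gives the bound $2\eps$ for all $n\ge m$. Increasing $K$ takes care of the finitely many remaining $n$.
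\end{proof}

\begin{lemma}\label{lem:ad}
If $M$ is non-meager and $\cC\sub\wo$ is comeager, then $\cC\cap M$ contains an uncountable almost disjoint family.
\end{lemma}
\begin{proof}
We may assume that $\cC$ is a dense $G_\delta$ set consisting of infinite sets. For $\pi\in\prod_k2^{k+1}$ and $r\in\Cantor$ put
\[F(\pi,r)=\{k\colon\pi(k)=r\rstr(k+1)\}.\]
For fixed $r$ the map $\pi\mapsto F(\pi,r)$ is continuous and open, so $F(\pi,r)\in\cC$ for comeager many $\pi$. By the Kuratowski--Ulam theorem, for comeager many $\pi$ the set $\{r\colon F(\pi,r)\in\cC\}$ is comeager. Choose such a $\pi$ in $M$. Uncountably many $r\in M$ then satisfy $F(\pi,r)\in\cC$, and distinct $r$ give almost disjoint sets.
\end{proof}

\begin{lemma}\label{lem:split}
Assume that the $M$-Borel sets form an \textup{(S)}-test. Let $\xi_n\to\tau$ in $\Cantor$, and let $(c_k)\in M$ be a sequence of disjoint clopen sets whose union omits $\tau$ and contains $\xi_n$ for infinitely many $n$. Then there is $F\in\wo\cap M$ such that each of the sets $\bigcup_{k\in F}c_k$ and $\bigcup_{k\notin F}c_k$ contains $\xi_n$ for infinitely many $n$.
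\end{lemma}
\begin{proof}
Each $c_k$ contains only finitely many terms of the sequence, so the set $X$ of those $k$ for which $c_k$ contains some term is infinite. Take an $M$-Borel set $T$ splitting the sequence $(0^k1^\omega)_{k\in X}$, and let $F=\{k\colon0^k1^\omega\in T\}$.
\end{proof}

We can now prove the preservation theorem. Its last step is the classical use of an almost disjoint family to find a supremum with null boundary; compare \cite[Section 4.2]{SZ21}. The case of (S) is close to the argument of Brian and Dow \cite{BD19}.

\begin{proposition}\label{prop:preserve}
Let $M$ be covering, and assume that the $M$-open sets form a \textup{(P)}-test. Then every algebra $\bB$ which is $\sigma$-complete in $M$ has \textup{(P)}.
\end{proposition}
\begin{proof}
Suppose that $(\mu_n)$ is a (P)-witness on $\bB$. Take $\bB_0$ from Lemma \ref{lem:countable} and a homomorphism $h\in M$ of $\Clop(\Cantor)$ onto $\bB_0$. The measures $\nu_n=\mu_n\circ h$ form a witness on $\Clop(\Cantor)$, and we view them as Borel measures on $\Cantor$. By the assumption there is an $M$-open set $O$ such that the sequence $(\nu_n(O))$ is divergent in case (S), unbounded in case (N), and not null in case (G). Write $O=\bigcup_kc_k$, where $(c_k)\in M$ is a sequence of disjoint clopen sets. For $F\in\wo\cap M$ let
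\[b_F=\bigvee_{k\in F}h(c_k)\in\bB.\]

In case (S) we have $\nu_n=\delta_{\xi_n}$, where $(\xi_n)$ converges to some $\tau$. As $O$ splits the sequence, $\tau\notin O$. Take $F$ from Lemma \ref{lem:split}. If $\xi_n\in c_k$, then $\mu_n(b_F)=1$ for $k\in F$ and $\mu_n(b_F)=0$ for $k\notin F$. So $(\mu_n(b_F))$ diverges, a contradiction.

In cases (N) and (G) the model $M$ is non-meager by Lemma \ref{lem:nonmeager}. For $F\sub\omega$ put $\varphi_n(F)=\sum_{k\in F}\nu_n(c_k)$. Let $\cC$ be the set of all $F$ for which $(\varphi_n(F))$ is unbounded in case (N), or not null in case (G). With $t_K$ as in Lemma \ref{lem:baire} we have
\[|\nu_n(O)|\le\sum_{k<K}|\nu_n(c_k)|+t_K.\]
Each sequence $(\nu_n(c_k))_n$ is bounded, respectively null. So if $\cC$ were not comeager, Lemma \ref{lem:baire} would contradict the choice of $O$. By Lemma \ref{lem:ad} there is an uncountable almost disjoint family $\mathcal{F}\sub\cC\cap M$.

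For $F\in\mathcal{F}$ consider the closed subset
\[R_F=[b_F]\sm\bigcup_{k\in F}[h(c_k)]\]
of $St(\bB)$, where $[b]$ denotes the clopen set corresponding to $b$. For distinct $F,F'\in\mathcal{F}$ the element $b_F\wedge b_{F'}$ is the finite join of the $h(c_k)$ with $k\in F\cap F'$. Hence the sets $R_F$ are pairwise disjoint, and one of them is null for all the measures $|\mu_n|$. For this $F$ we get $\mu_n(b_F)=\varphi_n(F)$ for every $n$. Since $F\in\cC$, this contradicts the pointwise behavior of $(\mu_n)$.
\end{proof}

\section{Bounding forcing. From Borel sets to open sets}\label{sec:bounding}

The following lemma is the only place where domination is used. It is a form of the well-known connection between $\oo$-bounding forcing and compact sets; see \cite{Zap08}.

\begin{lemma}\label{lem:inner}
Let $M$ be dominating, $T$ an $M$-Borel set, $\lambda$ a finite positive Borel measure on $\Cantor$, and $\eps>0$. There is an $M$-closed set $F\sub T$ with $\lambda(T\sm F)<\eps$. In particular, every point of $T$ lies in an $M$-closed subset of $T$.
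\end{lemma}
\begin{proof}
The Borel code of $T$ yields a tree $R\in M$ on $2\times\omega$ such that, in the universe, $T$ is the projection of $[R]$. For $g\in\oo$ the set
\[T_g=\{\xi\colon(\xi,y)\in[R]\text{ for some }y\le g\}\]
is compact and grows with $g$. By the proof of Choquet's capacitability theorem \cite[Section 30]{Kec95} we have $\sup_g\lambda(T_g)=\lambda(T)$. Every $g$ lies everywhere below some element of $M$, and $T_g$ is $M$-closed for $g\in M$. For the last assertion take a point measure as $\lambda$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $M$ be non-meager, $O$ an $M$-open set, and $(\mu_n)$ a sequence of measures on $\Cantor$.
\begin{enumerate}
\item If $(\mu_n)$ is bounded on each $M$-open set, then there is a clopen $C\sub O$ with $\sup_n|\mu_n|(O\sm C)<\infty$.
\item If $(\mu_n)$ is null on each $M$-open set, then for every $\eps>0$ there is a clopen $C\sub O$ with $\sup_n|\mu_n|(O\sm C)\le\eps$.
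\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $O$ is not clopen. Write $O=\bigcup_kc_k$, where $(c_k)\in M$ is a sequence of disjoint non-empty clopen sets. Let $Y_k$ be the set of clopen subsets of $c_k$, with the empty set distinguished, and put $\varphi_n(y)=\mu_n(\bigcup_ky_k)$. For $y\in M$ the set $\bigcup_ky_k$ is $M$-open, and $M\cap\prod_kY_k$ is non-meager. So Lemma \ref{lem:baire} applies. It remains to note that $|\mu_n|(\bigcup_{k\ge K}c_k)\le2t_K$ and to take $C=\bigcup_{k<K}c_k$ for a large $K$.
\end{proof}

\begin{proposition}\label{prop:borelopen}
Let $M$ be dominating. If the $M$-Borel sets form a \textup{(P)}-test, then so do the $M$-open sets.
\end{proposition}
\begin{proof}
In each case we take a sequence which behaves well on $M$-open sets, and hence on $M$-closed sets, and show that it behaves well on a given $M$-Borel set $T$. In cases (N) and (G) the model $M$ is non-meager by Lemma \ref{lem:nonmeager}.

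\textit{Case} (S). Let $(\xi_n)$ be an injective sequence which no $M$-open set splits. It is not split by clopen sets, so it converges to some $\tau$. Replacing $T$ with its complement, we may assume that $\tau\in T$. By Lemma \ref{lem:inner} there is an $M$-closed set $F$ with $\tau\in F\sub T$. If $\xi_n\notin F$ for infinitely many $n$, then Lemma \ref{lem:split}, applied to the complement of $F$, gives an $M$-open set which splits the sequence. Hence almost all $\xi_n$ lie in $T$.

\textit{Case} (N). Let $(\mu_n)$ be bounded on each $M$-open set. For every $\tau\in\Cantor$ choose an $M$-closed set $F_\tau\ni\tau$ contained either in $T$ or in its complement. By Lemma \ref{lem:regular}(1), applied to $\Cantor\sm F_\tau$, there is a clopen set $U_\tau\supseteq F_\tau$ with $\sup_n|\mu_n|(U_\tau\sm F_\tau)<\infty$. By compactness, $\Cantor$ has a finite partition into clopen sets each of which is contained in some $U_\tau$. For such a piece $U\sub U_\tau$ we have
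\[|\mu_n(T\cap U)|\le|\mu_n(F_\tau\cap U)|+|\mu_n|(U_\tau\sm F_\tau),\]
because $T\cap F_\tau$ is either $F_\tau$ or empty. The set $F_\tau\cap U$ is $M$-closed, so the right-hand side is bounded in $n$. Hence $(\mu_n(T))$ is bounded.

\textit{Case} (G). Let $(\mu_n)$ be uniformly bounded and null on each $M$-open set, and suppose that $(\mu_n(T))$ is not null. Passing to a subsequence, assume that $|\mu_n(T)|\ge3\eps>0$ for all $n$ and that $(|\mu_n|)$ converges weak* to a measure $\lambda$. By Lemma \ref{lem:inner} there are $M$-closed sets $F\sub T$ and $F'\sub\Cantor\sm T$ such that $O=\Cantor\sm(F\cup F')$ satisfies $\lambda(O)<\eps$. By Lemma \ref{lem:regular}(2) there is a clopen $C\sub O$ with $|\mu_n|(O\sm C)\le\eps$ for all $n$. Since $|\mu_n|(C)\to\lambda(C)<\eps$, for all large $n$ we obtain
\[|\mu_n(T)|\le|\mu_n(F)|+|\mu_n|(O)\le|\mu_n(F)|+2\eps.\]
As $\mu_n(F)\to0$, this is a contradiction.
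\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=V$ inside $V[H]$. Then (1)$\Rightarrow$(2) is Proposition \ref{prop:preserve}, (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) is Proposition \ref{prop:destroy}. If $\QQ$ is $\oo$-bounding, then (4)$\Rightarrow$(1) is Proposition \ref{prop:borelopen}.
\end{proof}

The comparison of the two measure-theoretic tests needs no assumption on $M$.

\begin{proposition}\label{prop:GN}
If the $M$-open sets form a \textup{(G)}-test, then they form an \textup{(N)}-test.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:nonmeager}, $M$ is non-meager. Suppose that $(\mu_n)$ is bounded on each $M$-open set but is not uniformly bounded. By compactness there is $\tau\in\Cantor$ such that $\sup_n|\mu_n|(U)=\infty$ for every clopen $U\ni\tau$. Since $(\mu_n(U))$ is bounded and
\[|\mu_n(\{\tau\})|\le|\mu_n(U)|+|\mu_n|(U\sm\{\tau\}),\]
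we also have $\sup_n|\mu_n|(U\sm\{\tau\})=\infty$. So we can recursively choose integers $n_j$ and pairwise disjoint clopen sets $b_j$, for $j\ge1$, such that $\tau\notin b_j$, every neighborhood of $\tau$ contains almost all $b_j$, and $|\mu_{n_j}|(b_j)>j$. Put
\[\rho_j=\frac{|\mu_{n_j}|\rstr b_j}{|\mu_{n_j}|(b_j)}-\delta_\tau.\]
Then $\|\rho_j\|=2$ and $\rho_j(b_j)=1$, so $(\rho_j)$ is not weakly null.

Let $O$ be $M$-open. If $\tau\in O$, then $\rho_j(O)=0$ for almost all $j$. If $\tau\notin O$, use Lemma \ref{lem:regular}(1) to find a clopen $C\sub O$ and a number $m$ with $|\mu_n|(O\sm C)\le m$ for all $n$. Almost all $b_j$ miss $C$, and for those we have $0\le\rho_j(O)\le m/j$. Thus $(\rho_j)$ is null on every $M$-open set, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GN}]
By Theorem \ref{thm:zeroone} the algebra $\wo\cap V$ has (G) in $V[H]$. By Theorem \ref{thm:main} the open sets coded in $V$ form a (G)-test, and by Proposition \ref{prop:GN} they form an (N)-test. Apply Theorem \ref{thm:main} once more.
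\end{proof}

\section{Cardinal characteristics of the continuum}

Call an uncountable cardinal $\kappa$ \textit{regular for covering} if $[\kappa]^\omega$ has a stationary subset of size $\kappa$. Every $\omega_n$ with $n\ge1$ is such a cardinal \cite{BT82}. For $\omega_1$ take the infinite countable ordinals. For $\omega_{n+1}$ take the union of stationary subsets of $[\alpha]^\omega$ of size $\omega_n$, over all $\alpha$ with $\omega_n\le\alpha<\omega_{n+1}$.

\begin{theorem}\label{thm:cardinals}
Let $\kappa$ be regular for covering.
\begin{enumerate}
\item $\gr\le\kappa$ if and only if there is a non-reflexive Grothendieck space of density at most $\kappa$.
\item The inequalities $\sR\le\kappa$, $\frako_{\mathrm N}\le\kappa$ and $\frako_{\mathrm G}\le\kappa$ imply $\frakz\le\kappa$, $\nik\le\kappa$ and $\gr\le\kappa$, respectively. If $\frakd\le\kappa$, then the three converse implications hold too.
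\item If $\frakd\le\kappa$ and $\gr\le\kappa$, then some infinite subalgebra of $\wo$ of size at most $\kappa$ has both \textup{(G)} and \textup{(N)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a sufficiently large $\theta$ such that $V_\theta$ satisfies the fragment of ZFC we use. Build a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of elementary submodels of $V_\theta$ of size $\kappa$, such that $N_{\alpha+1}$ includes a stationary subset of $[N_\alpha]^\omega$. Let $N_0$ include $\kappa+1$ and contain the objects whose existence is assumed in the implication being proved: an algebra, a space, a test, a dominating family. Let $N$ be the union of the chain and $M$ its transitive collapse.

Any map $N\to[N]^{\le\omega}$ leaves arbitrarily large $N_\alpha$ invariant, and hence also cofinally many countable subsets of $N_\alpha$ which belong to $N$. Therefore $M$ is covering. Elements of $N$ of size at most $\kappa$ are subsets of $N$. In particular, $M$ is dominating if $\frakd\le\kappa$. The algebra $\bB=\wo\cap N$ is complete in $M$ and has size at most $\kappa$.

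(1) If $\aA$ is infinite and has (G), then $C(St(\aA))$ is non-reflexive, Grothendieck, and of density $|\aA|$. Conversely, if $E\in N$ is such a space of density at most $\kappa$, then $E\cap N$ is dense in $E$. So $E$ is isometric to the completion of its collapse, and $\bB$ has (G) by Proposition \ref{prop:zeroone}(2).

(2) If $N$ includes a (P)-test consisting of open sets, then $\bB$ has (P) by Proposition \ref{prop:preserve}. Conversely, if $\frakd\le\kappa$ and some infinite algebra in $M$ has (P), then the at most $\kappa$ many $M$-open sets form a (P)-test by Propositions \ref{prop:destroy} and \ref{prop:borelopen}. This settles the cases of $\nik$ and $\gr$.

For $\frakz$ it remains to show that $\bB$ has (S) whenever $N$ contains an infinite compact space $K$ of weight at most $\kappa$ without non-trivial convergent sequences. Such a $K$ is not scattered, so $N$ contains a continuous map $\pi$ from a closed set $L\sub K$ onto $\Cantor$. Suppose that $(x_n)$ is an (S)-witness on $\bB$, and extend each $x_n$ to a point $u_n\in\beta\omega$. By Lemma \ref{lem:countable} there is a continuous map $\psi\colon\beta\omega\to\Cantor$ in $N$ such that the points $\psi(u_n)$ are distinct. Lifting $\psi\rstr\omega$ through $\pi$ and extending, we get a continuous map $\varphi\colon\beta\omega\to L$ in $N$ with $\pi\circ\varphi=\psi$. The points $\varphi(u_n)$ are then distinct. For $f\in C(K)\cap N$ the function $f\circ\varphi$ is a uniform limit of simple functions over $\bB$, so $(f(\varphi(u_n)))$ converges. Such functions separate the points of $K$. Hence $(\varphi(u_n))$ converges in $K$, a contradiction.

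(3) As in (2), the $M$-open sets form a (G)-test. They form an (N)-test by Proposition \ref{prop:GN}, so $\bB$ has both properties by Proposition \ref{prop:preserve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cardinals}]
All the cardinals in the statement are uncountable and at most $\mathfrak{c}$, so they are regular for covering. Apply Theorem \ref{thm:cardinals} to each of them.
\end{proof}

\section{Open questions}\label{sec:open}

For forcings which add unbounded reals, Theorem \ref{thm:main} places the preservation of (P) between two conditions on reals. We do not know whether they coincide. The sets produced by Lemma \ref{lem:lift} have no evident bound on their Borel rank, and Lemma \ref{lem:inner} fails without domination.

\begin{question}
Are the four conditions of Theorem \ref{thm:main} equivalent for every proper forcing?
\end{question}

Propositions \ref{prop:preserve} and \ref{prop:GN} do not use domination. So a positive answer for (G) would remove the bounding assumption from Theorem \ref{thm:GN}. The corresponding questions on cardinals are these.

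\begin{question}
Is it consistent that $\gr<\nik$? Is it consistent that $\frakz<\sR$?
\end{question}

By Theorem \ref{thm:cardinals}, if the smaller cardinal in either inequality is below $\aleph_\omega$, then it must also be below $\frakd$.

\end{document}
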